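\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Polynomial bounds for spherical codes with one acute angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\poly}{\mathrm{poly}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\maketitle

\begin{abstract}
Bukh proved that a set of unit vectors in $\R^d$ with pairwise inner products in $[-1,-\beta]\cup\{\alpha\}$ has at most $2^{O(1/\beta^2)}d$ elements. We prove the bound $2(1+\alpha/\beta)d+(2/\beta)^{C}$ for all $\alpha,\beta>0$ and all $d$, where $C$ is an absolute constant. The coefficient of $d$ is attained, and the error term has to be at least polynomial in $1/\beta$.

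For fixed $\alpha$ and $\beta$, we also complete the determination of the asymptotic size of the largest such set whenever $\alpha/\beta\notin\{1,2,3\}$.
\end{abstract}

\section{Introduction}
\paragraph{Background}
A set of unit vectors is an \emph{$L$-spherical code} if the inner product of any two of its elements lies in $L$. The size of the largest such code in $\R^d$ is denoted by $N_L(d)$. Unless we say otherwise,
\[
  L=[-1,-\beta]\cup\{\alpha\}\qquad\text{with }0<\alpha<1\text{ and }0<\beta\leq 1.
\]
(If $\alpha\leq 0$, then $N_L(d)\leq 2d$; see Lemma~\ref{lem:trace}.) These codes generalize equiangular lines, which are the $\{-\alpha,\alpha\}$-spherical codes. We use the parameters
\[
  p=\lfloor \alpha/\beta\rfloor+1,\qquad \gamma=\alpha+\beta,\qquad \lambda=(1-\alpha)/\gamma .
\]

Bukh \cite{bukh} proved that $N_L(d)\leq c_\beta d$, where $c_\beta$ depends only on $\beta$. This leaves two questions: how the best constant $c_\beta$ grows as $\beta\to0$, and how $N_L(d)/d$ behaves when $L$ is fixed and $d\to\infty$.

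\paragraph{Previously known bounds on $N_L(d)$}
Bukh's proof gives $c_\beta\leq 2^{O(1/\beta^2)}$, and we know of no later bound below exponential. Keevash and Sudakov \cite{keevash_sudakov} extended the theorem to several acute angles. They remarked that neither their method nor Bukh's can be expected to do better than an exponential in $1/\beta$, and they pointed to the use of Ramsey's theorem as a step to improve. Polynomial dependence on the angle is known for equiangular lines \cite{glazyrin_yu,balla}, but those proofs use that all the inner products have the same square. In the other direction, de Caen \cite{decaen} found $2^{4i-1}$ equiangular lines with $\alpha=1/(2^i+1)$ in dimension $3\cdot 2^{2i-1}-1$. Hence $c_\beta=\Omega(\beta^{-2})$.

For fixed $L$, Balla, Dr\"axler, Keevash and Sudakov \cite{bdks} proved that $N_L(d)\leq 2pd+o(d)$. Lepsveridze, Saatashvili and Zhao \cite[Theorems 1.4, 1.11 and 1.12]{lsz} reduced the error term to $O_L(1)$, and showed for $\beta<1$ that
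\begin{equation}\label{eq:lsz}
  \lim_{d\to\infty}\frac{N_L(d)}{d}=
  \begin{cases}
    p&\text{if }\alpha/\beta\notin\Z\text{ and }\lambda<1,\\
    2p&\text{if }\alpha/\beta\notin\Z\text{ and }\lambda\geq 1,\\
    2p&\text{if }\lambda\in\Z,\text{ or if }\alpha=\beta\text{ and }\lambda^2\in\Z.
  \end{cases}
\end{equation}
They left the limit open in the other cases, in all of which $q=\alpha/\beta$ is an integer. There they obtained the upper bounds $q+1$ for $\lambda<1$, and $2q+\tfrac32$ for $\lambda>1$ and $q\geq 2$.

\paragraph{New bounds}
Our main result makes no assumption on the dimension.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $\alpha$, $\beta$ and $d$,
\[
  N_L(d)\leq 2\Bigl(1+\frac{\alpha}{\beta}\Bigr)d+(2/\beta)^C
  \qquad\text{and}\qquad
  N_L(d)\leq 2pd+\frac{(2/\beta)^C}{p-\alpha/\beta}.
\]
\end{theorem}

By \eqref{eq:lsz}, the coefficient $2(1+\alpha/\beta)$ is attained whenever $\alpha/\beta$ and $\lambda$ are integers. De Caen's lines show that $C\geq 4$. So the best constant in Bukh's theorem is $c_\beta=\beta^{-\Theta(1)}$ as $\beta\to0$. We do not find the optimal exponent, and the value of $C$ that our proof gives is very large.

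The theorem rests on the following replacement for Ramsey's theorem, in which the dimension does not appear.

\begin{theorem}\label{thm:ramsey}
There is an absolute constant $C$ such that every $L$-spherical code $P$ has a subset of size at least $(\beta/2)^C\abs{P}$ in which all the inner products are equal to~$\alpha$.
\end{theorem}

Theorem~\ref{thm:main} also lets us dispense with $\beta$ altogether.

\begin{corollary}\label{cor:acute}
There is an absolute constant $C$ such that $N_{[-1,0]\cup\{\alpha\}}(d)\leq (2d)^C$ for all $\alpha$ and $d$.
\end{corollary}

Our last result concerns the second question. Together with \eqref{eq:lsz}, it determines the limit unless $\alpha/\beta\in\{1,2,3\}$ and $\lambda>1$ is not an integer.

\begin{theorem}\label{thm:rate}
Fix $\alpha$ and $\beta$ for which $q=\alpha/\beta$ is an integer.
\begin{enumerate}
\item If $\lambda<1$, then $N_L(d)=\max(q,2)\,d+o(d)$.
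\item If $\lambda>1$ is not an integer and $q\geq 2$, then
\[
  2qd-o(d)\leq N_L(d)\leq \max\bigl(2q,\tfrac32q+2\bigr)d+o(d).
\]
In particular, $N_L(d)=2qd+o(d)$ if $q\geq 4$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:ramsey}, \ref{thm:main} and \ref{thm:rate} are proved, in this order, in the next three sections. Section~\ref{sec:open} describes what remains open.

\section{Proof of Theorem~\protect\ref{thm:ramsey}}
\paragraph{Proof sketch}
Given an $L$-spherical code $P$, let $G$ be the graph on $P$ whose edges are the pairs with inner product at most $-\beta$. We seek a large independent set in $G$.

The main step is to find a unit vector $e$ such that $\ip{e}{v}=\Omega(\sqrt\alpha)$ for a polynomial fraction of the points $v\in P$. Projecting along $e$ lowers the inner products among these points by $\Omega(\alpha)$. After a bounded number of such steps the positive inner products are much smaller than $\gamma$, which makes $G$ sparse. The cubes of the inner products then show that $G$ is very sparse.

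To find $e$, we average the inner products with weights $\Phi_{ij}^2$, where $\Phi$ is positive semidefinite of small rank. The gap in $L$ provides a matrix $\Phi$ for which the average is $\Omega(\alpha)$. If there were no $e$, then a $k$-th tensor power would amplify the average by a factor of order $\sqrt k$. This is impossible, since no inner product exceeds $\alpha$.

The plan of changing the density in stages and finishing with third powers follows the work of Jin, Milojevi\'c, Tomon and Zhang \cite{jmtz} on unweighted graphs; see also R\"aty, Sudakov and Tomon \cite{rst}. The main step in \cite{jmtz} uses that an adjacency matrix equals its entrywise square. We have no such identity, and the amplification takes its place. The weights in Lemma~\ref{lem:test} come from the pretty good measurement of quantum information theory, which Alrabiah and Guruswami \cite{ag} have used to bound binary codes.

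\paragraph{Proof details}
We write $\circ$ for the entrywise product of matrices, and $\norm{\cdot}_F$ for the Frobenius norm. Recall that an entrywise product of positive semidefinite matrices is positive semidefinite, and so has a nonnegative sum of entries.

In the next three lemmas, $\Lambda\geq 2$ and $x_1,\dotsc,x_N\in\R^r$ are vectors whose Gram matrix $W$ satisfies
\[
  W_{ii}\leq\Lambda\quad\text{for all }i,\qquad W_{ij}\leq 1\quad\text{for all }i\neq j.
\]
The coordinates of $x_i$ are $x_{i1},\dotsc,x_{ir}$. The first lemma is the form in which we use the upper bound on the inner products.

\begin{lemma}\label{lem:test}
Let $\Psi_1,\dotsc,\Psi_N$ be unit vectors in a Euclidean space of dimension~$D$. Let $\mu_1,\dotsc,\mu_N\geq 0$ satisfy $\sum\mu_i\leq 1$ and $\Lambda D\max\mu_i\leq 1$. Then there are numbers $F_m\geq 0$, for $m\in\Z$, such that $\sum_m F_m\leq 8$ and
\begin{equation}\label{eq:test}
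  2\sum_{i,a}\mu_ix_{ia}\ip{\Psi_i}{B_a\Psi_i}\leq F_m+2^m\sum_{i,a}\mu_i\norm{B_a\Psi_i}^2+2^{-m}\sum_{i,a}\mu_i\norm{B_a^T\Psi_i}^2
\end{equation}
for every $m$ and all linear operators $B_1,\dotsc,B_r$ on that space.
\end{lemma}
\begin{proof}
Put $\rho=\sum_i\mu_i\Psi_i\Psi_i^T$ and $R_a=\sum_i\mu_ix_{ia}\Psi_i\Psi_i^T$. Work in an orthonormal eigenbasis of $\rho$, with eigenvalues $\rho_1,\dotsc,\rho_D$. The entry $R_a(b,c)$ vanishes unless $\rho_b\rho_c>0$. The three sums in \eqref{eq:test} are equal to
\[
  \sum_{a,b,c}R_a(b,c)B_a(b,c),\qquad \sum_{a,b,c}\rho_cB_a(b,c)^2,\qquad \sum_{a,b,c}\rho_bB_a(b,c)^2.
\]
By the AM--GM inequality, \eqref{eq:test} therefore holds with
\[
  F_m=\sum_{a}\sum_{\rho_b\rho_c>0}\frac{R_a(b,c)^2}{2^m\rho_c+2^{-m}\rho_b}.
\]
Comparison with two geometric series gives $\sum_m(2^m\rho_c+2^{-m}\rho_b)^{-1}\leq 4/\sqrt{\rho_b\rho_c}$. Hence, with inverses taken on the range of $\rho$,
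\[
  \tfrac14\sum_mF_m\leq\sum_a\tr(\rho^{-1/2}R_a\rho^{-1/2}R_a)=\sum_{i,j}W_{ij}\nu_{ij},
\]
where $\nu_{ij}=\mu_i\mu_j\ip{\Psi_i}{\rho^{-1/2}\Psi_j}^2\geq0$. We have $\sum_{i,j}\nu_{ij}=\tr\rho\leq 1$ and
\[
  \sum_i\nu_{ii}\leq\max_i\mu_i\cdot\sum_i\mu_i\norm{\rho^{-1/2}\Psi_i}^2=\max_i\mu_i\cdot\rank\rho\leq 1/\Lambda.
\]
It follows that $\sum_{i,j}W_{ij}\nu_{ij}\leq 2$.
\end{proof}

For a symmetric $N$-by-$N$ matrix $\Phi$, put $\theta(\Phi)=\sum_{i,j}W_{ij}\Phi_{ij}^2$. The next lemma is the amplification step.

\begin{lemma}\label{lem:tensor}
Let $k=4^h$ for an integer $h\geq 0$, and let $t,\delta,K>0$. Suppose that for every unit vector $e$ at most $\delta N$ indices $l$ satisfy $\abs{\ip{e}{x_l}}\geq t$. Let $\Phi$ be a positive semidefinite matrix whose nonzero eigenvalues are powers of~$2$. Suppose that $\norm{\Phi}_F\leq 1$, that $\Phi_{ii}\leq K/N$ for all $i$, and that $N\geq\Lambda K^2(\rank\Phi)^k$. Then
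\[
  \theta(\Phi)\leq 32/\sqrt{k}+2k(t^2+\Lambda K^2\delta).
\]
\end{lemma}
\begin{proof}
We may assume that $\Phi\neq0$. Write $\Phi=\sum_{j\geq 0}\Phi_j$ with $\Phi_j=2^{-j}\Pi_j$, where $\Pi_j$ is the orthogonal projection onto the eigenspace of $2^{-j}$. Put $\mu_i=(\Phi^2)_{ii}$ and $\pi_{il}=\sum_j(\Phi_j)_{il}^2$. Then
\begin{equation}\label{eq:pi}
  \sum_i\mu_i\leq 1,\qquad \sum_l\pi_{il}=\mu_i,\qquad \pi_{il}\leq\sum_j(\Phi_j)_{ii}(\Phi_j)_{ll}\leq K^2/N^2.
\end{equation}
Write the $i$-th column of $\Phi$ as $\sqrt{\mu_i}\,\psi_i$, where $\psi_i$ is a unit vector in the range of~$\Phi$. By \eqref{eq:pi} we have $\mu_i\leq K^2/N$. So Lemma~\ref{lem:test} applies to the vectors $\Psi_i=\psi_i^{\otimes k}$, which lie in a space of dimension $(\rank\Phi)^k$. Let $F_m$ be the numbers it provides.

Let $X_a$ be the diagonal matrix with entries $x_{1a},\dotsc,x_{Na}$, and put
\[
  T_m=\sum_{a,j}2^{-2j-m}\norm{\Pi_jX_a\Pi_{j+m}}_F^2\qquad\text{for }m\geq 0.
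\]
Then $\theta(\Phi)=\sum_a\tr(X_a\Phi X_a\Phi)\leq 2\sum_{m\geq 0}T_m$. Fix $m\geq 0$, and let $B_a=\sum_j\Pi_jX_a\Pi_{j+m}$. Since $\sum_i\mu_i\psi_i\psi_i^T=\Phi^2$ and $\sum_i\mu_ix_{ia}\psi_i\psi_i^T=\Phi X_a\Phi$, we have
\begin{gather*}
  \sum_{i,a}\mu_ix_{ia}\ip{\psi_i}{B_a\psi_i}=T_m,\\
  \sum_{i,a}\mu_i\norm{B_a\psi_i}^2=2^{-m}T_m,\qquad
  \sum_{i,a}\mu_i\norm{B_a^T\psi_i}^2=2^mT_m.
\end{gather*}
We also need the estimate
\begin{equation}\label{eq:b}
  \sum_{i,a}\mu_i\ip{\psi_i}{B_a\psi_i}^2\leq b,\qquad\text{where }b=t^2+\Lambda K^2\delta.
\end{equation}
To prove it, take $i$ with $\mu_i>0$, and let $\bar x_i\in\R^r$ have coordinates $\ip{\psi_i}{B_a\psi_i}$. As $\mu_i\ip{\psi_i}{B_a\psi_i}=(\Phi B_a\Phi)_{ii}$, we have
\[
  \mu_i\bar x_i=\sum_l\Bigl(\sum_j(\Phi_j)_{il}(\Phi_{j+m})_{il}\Bigr)x_l.
\]
By the Cauchy--Schwarz inequality, the coefficient of $x_l$ is at most $\pi_{il}$ in absolute value. Choose a unit vector $e$ with $\ip{e}{\bar x_i}=\norm{\bar x_i}$. Convexity and \eqref{eq:pi} give
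\[
  \mu_i\norm{\bar x_i}^2\leq\sum_l\pi_{il}\ip{e}{x_l}^2\leq t^2\mu_i+\Lambda\cdot\delta N\cdot K^2/N^2.
\]
Summing over $i$ proves \eqref{eq:b}.

Let $B_a^{(s)}$ act as $B_a$ on the $s$-th tensor factor and as the identity on the others. Put $\tilde B_a=\frac1{2\sqrt k}\sum_{s=1}^kB_a^{(s)}$. Then
\begin{gather*}
  \ip{\Psi_i}{\tilde B_a\Psi_i}=\tfrac{\sqrt k}{2}\ip{\psi_i}{B_a\psi_i},\qquad
  \norm{\tilde B_a\Psi_i}^2\leq\tfrac k4\norm{B_a\psi_i}^2,\\
  \norm{\tilde B_a^T\Psi_i}^2=\tfrac14\norm{B_a^T\psi_i}^2+\tfrac{k-1}4\ip{\psi_i}{B_a\psi_i}^2.
\end{gather*}
Apply \eqref{eq:test} to the operators $\tilde B_a$, with $m-h$ in place of $m$. As $2^h=\sqrt k$, we obtain
\[
  \sqrt k\,T_m\leq F_{m-h}+\tfrac{\sqrt k}4T_m+\tfrac{\sqrt k}4T_m+2^{-m-2}k^{3/2}b.
\]
So $T_m\leq 2F_{m-h}/\sqrt k+2^{-m-1}kb$. Summing over $m\geq 0$ finishes the proof.
\end{proof}

We now bring in the gap between the positive and the negative inner products.

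\begin{lemma}\label{lem:cap}
Let $t=2^{-16}$. Suppose that every entry of $W$ is either at least $1/2$ or at most $-1/\Lambda$. Then there is a unit vector $e$ such that $\ip{e}{x_i}\geq t$ for at least $\Lambda^{-O(1)}N$ indices~$i$. The implied constant is absolute.
\end{lemma}
\begin{proof}
Put $k=2^{24}$, $K=2\Lambda^3$ and $\tau=1/(64\Lambda K)$. If $N<\Lambda K^2(K/\tau)^k$, then $N\leq\Lambda^{O(1)}$ and we can take $e=x_1/\norm{x_1}$. So assume otherwise.

Let $m_s=\sum_{i,j}W_{ij}^s\geq 0$. The inequality $x+x^2\leq 12x^4$ holds for $x\leq 0$ and for $x\geq 1/2$, and so $m_2\leq 12m_4$. Let $\Phi$ be the positive semidefinite matrix $W+W\circ W$, scaled to have Frobenius norm $1$. Then
\[
  \theta(\Phi)=\frac{m_3+2m_4+m_5}{m_2+2m_3+m_4}\geq\frac{m_3+2m_4}{2m_3+13m_4}\geq\frac17.
\]
Since $\norm{W+W\circ W}_F^2\geq m_2\geq N^2/\Lambda^2$, we also have $\Phi_{ii}\leq K/N$ and $\tr\Phi\leq K$.

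Obtain $\Phi'$ from $\Phi$ by replacing the eigenvalues below $\tau$ with zeros. Obtain $\Phi''$ from $\Phi'$ by rounding the nonzero eigenvalues down to powers of~$2$. The polarization of $\theta$ is the bilinear form $(Y,Z)\mapsto\tr((W\circ Y)Z)$, which is nonnegative on positive semidefinite matrices. As $2\Phi''-\Phi'$ is positive semidefinite, $\theta(\Phi')\leq 4\theta(\Phi'')$. Furthermore,
\[
  \theta(\Phi)-\theta(\Phi')=\tr\bigl((W\circ(\Phi+\Phi'))(\Phi-\Phi')\bigr)\leq 2\Lambda K\tau=\tfrac1{32}.
\]
The matrix $\Phi''$ has rank at most $K/\tau$, and $\Phi-\Phi''$ is positive semidefinite. So Lemma~\ref{lem:tensor} applies to $\Phi''$. Let $\delta N$ be the maximum, over unit vectors $e$, of the number of indices with $\abs{\ip{e}{x_i}}\geq t$. Then
\[
  \tfrac17\leq\tfrac1{32}+128/\sqrt k+8kt^2+8k\Lambda K^2\delta=\tfrac3{32}+8k\Lambda K^2\delta.
\]
Hence $\delta\geq\Lambda^{-O(1)}$, and one of $\pm e$ is the vector we want.
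\end{proof}

We return to the code $P$. From now on, $\poly$ stands for a positive quantity that is at most $(2/\beta)^{O(1)}$, with an absolute implied constant. Let $A$ be the matrix with zero diagonal and $A_{uv}=\alpha-\ip uv$ for distinct $u,v\in P$. Its entries lie in $[\gamma,2]$ on the edges of $G$, and vanish elsewhere. The Gram matrix of $P$ is
\[
  (1-\alpha)I+\alpha J-A,
\]
where $J$ is the all-ones matrix. For $S\subset P$, put $E(S)=\sum_{u,v\in S}A_{uv}$.

\begin{lemma}\label{lem:sparse}
There is $S\subset P$ with $\abs S\geq\abs P/\poly$ and $E(S)\leq\gamma\abs S^2/100+\abs S$.
\end{lemma}
\begin{proof}
Let $t$ be as in Lemma~\ref{lem:cap}, and put $j_0=100/t^2$ and $\eta=\beta/(200j_0)$. After $j$ steps we will have a set $S\subset P$, a number $h\geq jt^2\gamma/100$, and vectors $y_v$ such that
\begin{equation}\label{eq:shift}
  \ip uv-h-j\eta\leq\ip{y_u}{y_v}\leq\ip uv-h\qquad\text{for all }u,v\in S,
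\end{equation}
including $u=v$. We start with $S=P$, $h=0$ and $y_v=v$. We stop as soon as $a=\alpha-h$ is at most $\gamma/100$, which happens after at most $j_0$ steps.

Suppose that $a>\gamma/100$. Then $j\eta\leq a/2$, and so the vectors $y_v/\sqrt a$ satisfy the assumptions of Lemma~\ref{lem:cap} with $\Lambda=100/\beta$. Hence there is a unit vector $e$ such that $\ip e{y_v}\geq t\sqrt a$ for at least $\abs S/\poly$ points $v\in S$. By the pigeonhole principle, at least $\abs S/\poly$ of them have $\ip e{y_v}^2\in[h',h'+\eta]$ for a common $h'\geq t^2a$. Keep only these points, project their vectors $y_v$ onto $e^\perp$, and replace $h$ by $h+h'$. Then \eqref{eq:shift} holds with $j+1$ in place of $j$.

When we stop, \eqref{eq:shift} gives $0\leq\norm{\sum_{v\in S}y_v}^2\leq\abs S+a\abs S^2-E(S)$.
\end{proof}

\begin{lemma}\label{lem:cube}
If $E(S)\leq\gamma\abs S^2/50$, then $S$ contains an independent set of size at least $\abs S/\poly$.
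\end{lemma}
\begin{proof}
Consider a nonempty $S'\subset S$. Let $n=\abs{S'}$ and $E=E(S')$, and let $\Delta$ be the largest row sum of the submatrix $A[S']$. Let $Z$ be the Gram matrix of the points of $S'$ after subtracting their centroid. That is, $Z=(I-J/n)\bigl((1-\alpha)I-A[S']\bigr)(I-J/n)$. Then $Z_{vv}\leq 4$, and $Z_{uv}\leq 2\Delta/n-A_{uv}$ for $u\neq v$. If $\Delta\leq\gamma n/4$, then $Z_{uv}\leq -A_{uv}/2$ on the edges, and so
\[
  0\leq\sum_{u,v}Z_{uv}^3\leq 64n+8\Delta^3/n-\gamma^2E/8.
\]
Thus at least one of the following holds:
\begin{equation}\label{eq:three}
  \gamma^2E\leq 1024n,\qquad \Delta>\gamma n/4,\qquad \Delta^3\geq\gamma^2En/128.
\end{equation}

Let $N=\abs S$, and suppose that the first alternative fails for every $S'$ with $n\geq N/2$. Write $E=\veps\gamma N^2$, so that $\veps\leq 1/50$. Each of the other two alternatives implies $\Delta\geq\veps^{1/3}\gamma N/8$. Deleting a vertex with row sum $\Delta$ therefore decreases $\veps$ by at least $\veps^{1/3}/(4N)$. By concavity, it decreases $\veps^{2/3}$ by at least $1/(6N)$. Starting from $S$, we can do this more than $N/2$ times. That is absurd, because $50^{-2/3}<1/12$.

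So some $S'$ with $n\geq N/2$ satisfies the first alternative in \eqref{eq:three}. The average degree of $G[S']$ is at most $1024/\gamma^3$, and Tur\'an's theorem applies.
\end{proof}

To prove Theorem~\ref{thm:ramsey}, take the set $S$ from Lemma~\ref{lem:sparse}. If $\abs S\geq 100/\gamma$, apply Lemma~\ref{lem:cube} to it. Otherwise $\abs P\leq\poly$, and a single point is a large enough independent set.

\section{Proof of Theorem~\protect\ref{thm:main}}
\paragraph{Proof sketch}
As in \cite{bukh}, we repeatedly take a largest independent set and look at how the other points attach to it. This splits the code into about $p$ parts, as in \cite{bdks,lsz}. By Theorem~\ref{thm:ramsey}, each independent set is a polynomial fraction of its part. It follows that $A$ has polynomially bounded norm on each part, and a trace computation then bounds the size of the part by $2d+\poly$.

\paragraph{Proof details}
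The following use of the trace of a cube goes back to Rosenfeld \cite{rosenfeld}.

\begin{lemma}\label{lem:trace}
Let $B$ be a symmetric $n$-by-$n$ matrix with zero diagonal and nonnegative entries. If $I-B$ has rank at most $r$ and at most $s$ negative eigenvalues, then $n\leq 2r+s\norm B^3/2$.
\end{lemma}
\begin{proof}
Let $f(x)=2+3x-x^3=(x+1)^2(2-x)$. Then $\tr f(B)=2n-\tr B^3\leq 2n$. At least $n-r$ eigenvalues of $B$ are equal to $1$, and each contributes $4$ to $\tr f(B)$. The eigenvalues below $1$ contribute nonnegative amounts, and each eigenvalue above $1$ contributes at least $-\norm B^3$. So $4(n-r)-s\norm B^3\leq 2n$.
\end{proof}

Let $P\subset\R^d$ be an $L$-spherical code, and put $U_1=P$. Given a nonempty $U_i$, let $Y_i$ be a largest independent subset of $U_i$. Denote its size by $n_i$ and its centroid by $w_i$. Put
\[
  V_i=\{v\in U_i:\ip v{w_i}\geq\alpha-2/(\gamma n_i)\},\qquad U_{i+1}=U_i\setminus V_i.
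\]
Once $U_i$ is empty, so are $V_i$ and all the later sets. Note that $Y_i\subset V_i$, that $n_1\geq n_2\geq\dotsb$, and that $\norm{w_i}^2=\alpha+(1-\alpha)/n_i$. Theorem~\ref{thm:ramsey} gives $\abs{U_i}\leq\poly\cdot n_i$.

\begin{lemma}\label{lem:parts}\
\begin{enumerate}
\item If $i<j$ and $U_j\neq\emptyset$, then $\ip{w_i}{w_j}\leq-\beta+2/(\gamma n_i)$.
\item We have $\abs{U_{p+1}}\leq\poly/(p-\alpha/\beta)$ and $\abs{U_{p+2}}\leq\poly$.
\item The norm of $A[V_i]$ and the degrees of $G[V_i]$ are at most $\poly$.
\item We have $\abs{V_i}\leq 2d+\poly$. If $\lambda<1$, then $V_i$ can be made independent by deleting $\poly$ points, and $\abs{V_i}\leq d+\poly$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $v\in U_{i+1}$ and $s=\ip v{w_i}$. The vectors $u-w_i$, for $u\in Y_i$, have the Gram matrix $(1-\alpha)(I-J/n_i)$. Hence $\sum_{u\in Y_i}\ip v{u-w_i}^2\leq 1$. Since $(x-\alpha)(x+\beta)\geq 0$ on $L$,
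\[
  0\leq\frac1{n_i}\sum_{u\in Y_i}(\ip vu-\alpha)(\ip vu+\beta)\leq(s-\alpha)(s+\beta)+\frac1{n_i}.
\]
The numbers $\alpha-s$ and $s+\beta$ thus have sum $\gamma$ and product at most $1/n_i$. So one of them is at most $2/(\gamma n_i)$. It is not the first, as $v\notin V_i$. Now average over $v\in Y_j$.

2) If $U_m\neq\emptyset$, then part 1 and $\norm{w_1+\dotsb+w_m}^2\geq 0$ give
\[
  n_m\bigl((m-1)\beta-\alpha\bigr)\leq 1+2(m-1)/\gamma.
\]
Apply this with $m=p+1$ and $m=p+2$, and use $\abs{U_m}\leq\poly\cdot n_m$.

3) Let $f\in\R^{V_i}$ be nonnegative with sum $1$, and put $z=\sum f_vv$. Then
\[
  \alpha+(1-\alpha)\norm f^2-f^TA[V_i]f=\norm z^2\geq 2\ip z{w_i}-\norm{w_i}^2\geq\alpha-6/(\gamma n_i).
\]
Since $1\leq\abs{V_i}\norm f^2\leq\poly\cdot n_i\norm f^2$, it follows that $f^TA[V_i]f\leq\poly\cdot\norm f^2$. Taking $f$ to be a Perron eigenvector bounds the norm. The degrees are at most $\norm{A[V_i]}^2/\gamma^2$.

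4) The matrix $(1-\alpha)I-A[V_i]$ is the Gram matrix of $V_i$ minus $\alpha J$. So it has rank at most $d+1$ and at most one negative eigenvalue. If $\lambda\geq 1$, then $1-\alpha\geq\beta$, and we apply Lemma~\ref{lem:trace} to $B=A[V_i]/(1-\alpha)$.

Suppose that $\lambda<1$. If $uv$ and $u'v'$ were disjoint edges with no edge between them, we would have $\norm{u+v-u'-v'}^2\leq 4(1-\alpha-\gamma)<0$. Therefore, if $G[V_i]$ has an edge, deleting the neighbors of its two ends leaves an independent set. An independent set has a positive definite Gram matrix, and so has at most $d$ points.
\end{proof}

We can now deduce Theorem~\ref{thm:main}. Put $\veps=p-\alpha/\beta\in(0,1]$. As $p\leq 2/\beta$, Lemma~\ref{lem:parts} gives
\[
  \abs P\leq 2pd+\poly+\abs{U_{p+1}}\qquad\text{and}\qquad\veps\abs{U_{p+1}}\leq\poly.
\]
This proves the second bound. We also have $\abs{U_{p+1}}=\abs{V_{p+1}}+\abs{U_{p+2}}\leq 2d+\poly$, and so
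\[
  \abs{U_{p+1}}=(1-\veps)\abs{U_{p+1}}+\veps\abs{U_{p+1}}\leq 2(1-\veps)d+\poly.
\]
The first bound follows because $p+1-\veps=1+\alpha/\beta$.

\begin{proof}[Proof of Corollary~\ref{cor:acute}]
Consider a $[-1,0]\cup\{\alpha\}$-spherical code of size $N$ in $\R^d$. Suppose first that $\alpha\leq 1/(2d)$. The sum of $(x+1)(x-\alpha)$ over the entries $x$ of the Gram matrix is at most $2N$. The entries have a nonnegative sum, and their squares sum to at least $N^2/d$. So $N^2/d-\alpha N^2\leq 2N$, and $N\leq 4d$.

Suppose that $\alpha>1/(2d)$, and fix a point $v$ of the code. Project the points $u$ with $\ip uv=\alpha$ onto $v^\perp$, and normalize them. The result is a $[-1,-\alpha^2]\cup\{\alpha/(1+\alpha)\}$-spherical code, and so has size at most $(2d)^{O(1)}$ by Theorem~\ref{thm:main}. Greedy coloring now splits the original code into $(2d)^{O(1)}$ sets without positive inner products. Each has at most $2d$ points by Lemma~\ref{lem:trace}.
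\end{proof}

\section{Proof of Theorem~\protect\ref{thm:rate}}
\paragraph{Proof sketch}
When $\alpha/\beta$ is an integer, $p$ large parts can exist only if their centers nearly form a regular simplex. If $\lambda<1$, this leaves almost no acute angles between different parts. If $\lambda>1$, a part can be much larger than $3d/2$ only if it has many pairs of points that are antipodal about its center. The inner products between such pairs are nearly integer multiples of $\gamma$, and algebraic conjugation limits their number. Antipodal pairs and conjugation were used in \cite{lsz} to prove the bound $2q+\frac32$. What we add is to count the pairs in all the parts at once, and to account for the dimensions that the conjugate eigenspace takes away from the other points.

\paragraph{Proof details}
In this section $d\to\infty$, and the implied constants may depend on $\alpha$ and $\beta$. Note that $p=q+1$.

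For the lower bounds, increase $\beta$ slightly. This shrinks $L$ and puts $\alpha/\beta$ in $(q-1,q)$. So \eqref{eq:lsz} gives codes of size $qd-o(d)$ if $\lambda<1$, and of size $2qd-o(d)$ if $\lambda>1$. In addition, $d$ unit vectors with pairwise inner products $\alpha$, together with their negatives, form a code of size $2d$.

For the upper bounds, take a sequence of codes $P\subset\R^d$, and partition each as in the preceding section. By Lemma~\ref{lem:parts}, $\abs{U_{p+1}}=O(1)$. Passing to a subsequence, we may assume that $\abs{V_i}/d$ converges for each $i\leq p$. If one of the limits is zero, then part 4 of Lemma~\ref{lem:parts} gives the required bounds. So we assume that $\abs{V_i}=\Theta(d)$, and hence $n_i=\Theta(d)$, for every $i\leq p$.

\begin{lemma}\label{lem:clean}
We can delete $O(1)$ points so that every remaining point is adjacent to all but $O(1)$ remaining points of the other parts. If $\lambda<1$, there are no exceptions.
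\end{lemma}
\begin{proof}
For $v\in V_i$ we have $\ip v{w_i}=\alpha+O(1/d)$. So the Gram matrix of the vectors $v-w_i$, for $v\in V_i$, differs from $(1-\alpha)I-A[V_i]$ by $O(1/d)$ in each entry. Its norm is therefore $O(1)$, which means that
\begin{equation}\label{eq:bessel}
  \sum_{v\in V_i}\ip z{v-w_i}^2=O(\norm z^2)\qquad\text{for all }z\in\R^d.
\end{equation}
Fix $0<\veps<\gamma/4$. If $\lambda<1$, require also that $1-\alpha<\gamma-4\veps$. Delete $U_{p+1}$, and delete each $v\in V_j$ that satisfies $\abs{\ip{w_i}{v-w_j}}>\veps$ for some $i\leq p$. By \eqref{eq:bessel}, these are $O(1)$ points. If $u\in V_i$ and $v\in V_j$ are non-adjacent remaining points with $i\neq j$, then
\[
  \ip{u-w_i}{v-w_j}\geq\alpha-\ip{w_i}{w_j}-2\veps\geq\gamma-3\veps
\]
for large $d$. By \eqref{eq:bessel}, each $u$ has $O(1)$ such $v$. If $\lambda<1$ it has none, because both vectors on the left have squared norm $1-\alpha+O(1/d)$.
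\end{proof}

We carry out this deletion, keeping the names $P$ and $V_i$ and leaving the vectors $w_i$ unchanged.

\paragraph{The case $\lambda<1$}
Delete $O(1)$ more points to make each $V_i$ independent. Let $T$ be the matrix whose $(u,v)$-entry is $\alpha$ if $u$ and $v$ are in the same part, and $-\beta$ otherwise. Write the Gram matrix of $P$ as $T+(1-\alpha)(I-B)$. By Lemma~\ref{lem:clean}, $B$ is nonnegative, and it has zero diagonal. Since $\rank T\leq p$, the matrix $I-B$ has rank at most $d+p$ and at most $p$ negative eigenvalues.

Put $f_v=1/\abs{V_i}$ for $v\in V_i$. As $\alpha=q\beta$, we have $Tf=0$, and so $f^TBf\leq\norm f^2$. Thus the entries of $B$ sum to $O(d)$. Delete the $O(d^{3/4})$ points whose row sums exceed $d^{1/4}$. The remaining submatrix has norm at most $d^{1/4}$, and Lemma~\ref{lem:trace} gives $\abs P\leq 2d+O(d^{3/4})$. This proves the first part of the theorem.

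\paragraph{The case $\lambda>1$}
We need two facts about eigenvalues. The first is the weighted form \cite[Theorem 1.9]{lsz} of a theorem of Jiang, Tidor, Yao, Zhang and Zhao \cite{jtyzz}. It states that in a connected $n$-vertex graph of maximum degree $\Delta$, with edge weights in $[1,1+\nu]$, the second eigenvalue has multiplicity $O_{\Delta,\nu}(n/\log\log n)$. The second is a standard discriminant estimate.

\begin{lemma}\label{lem:disc}
Fix $\lambda\notin\Z$. Let $S$ be a symmetric integer matrix of order $a=O(d)$ with $\norm S=O(1)$. If $\lambda I+S$ is within $O(1)$, in the Frobenius norm, of a symmetric matrix of rank at most $d$, then $a\leq 2d+o(d)$.
\end{lemma}
\begin{proof}
Let $s_1,\dotsc,s_a$ be the eigenvalues of $S$, and suppose that $h$ of them are within $d^{-1/4}$ of $-\lambda$. By the Hoffman--Wielandt inequality, $h\geq a-d-O(\sqrt d)$.

The product of all the nonzero differences $s_k-s_l$ is an algebraic integer fixed by conjugation, and hence a nonzero integer. Each factor is $O(1)$, and so only $O(d^2/\log d)$ factors are at most $2d^{-1/4}$ in absolute value. For large $d$, our $h$ eigenvalues are not integers. Each then has a conjugate other than itself, and so has multiplicity at most $a/2$. Hence $h(h-a/2)\leq O(d^2/\log d)$, which gives $h\leq a/2+o(d)$.
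\end{proof}

Let $\Gamma$ be a connected component of $G[V_i]$. Let $\sigma_\Gamma$ be the largest eigenvalue of $A[\Gamma]$, and let $f_\Gamma$ be its positive eigenvector with sum $1$. Call $\Gamma$ \emph{critical} if $\sigma_\Gamma=1-\alpha$. Put $z_\Gamma=\sum_{v\in\Gamma}f_\Gamma(v)v$. For distinct components of $G[V_i]$,
\[
  \norm{z_\Gamma-z_{\Gamma'}}^2=(1-\alpha-\sigma_\Gamma)\norm{f_\Gamma}^2+(1-\alpha-\sigma_{\Gamma'})\norm{f_{\Gamma'}}^2.
\]
So at most one component has $\sigma_\Gamma>1-\alpha$, and if one does, then none is critical. Moreover, $z_\Gamma$ is the same for all the critical components of $G[V_i]$.

Call $V_i$ \emph{rich} if it has at least $\sqrt d$ critical components, and \emph{poor} otherwise. Recall that $(1-\alpha)I-A[V_i]$ has rank at most $d+1$ and at most one negative eigenvalue. Each critical component contributes $1$ to its nullity. A component with $\sigma_\Gamma>1-\alpha$ contributes $o(d)$, by the multiplicity bound above. Hence a poor part has at most $d+o(d)$ points. If two parts are poor, then $\abs P\leq 2qd+o(d)$, as required. So we assume that at most one part is poor.

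For a rich part $V_i$, let $z_i$ be the common value of $z_\Gamma$ over the critical components. Then $\norm{z_i}^2=\alpha$ and $\ip{z_i}v=\alpha$ for all $v\in V_i$. So the vectors $y_v=v-z_i$ have the Gram matrix $(1-\alpha)I-A[V_i]$. A critical component cannot be a single point. If it consists of two points $v$ and $v'$, then $y_{v'}=-y_v$, and we call them \emph{twins}. Let $a_i$ be the number of pairs of twins in $V_i$, and let $r_i$ be the dimension spanned by the other vectors $y_v$. Different components span orthogonal subspaces. A component with $c$ points spans dimension $c-1$ if it is critical, and $c$ otherwise. Therefore
\begin{equation}\label{eq:count}
  \abs{V_i}\leq 2a_i+\tfrac32r_i\qquad\text{and}\qquad a_i+r_i\leq d.
\end{equation}

If there is a poor part $V_j$, put $z_j=w_j$ and $\eta=1/d$. Otherwise put $\eta=0$.

\begin{lemma}\label{lem:twins}
Let $V_i$ and $V_j$ be distinct rich parts, let $v\in V_i$ be a twin, and let $u\in V_j$. Suppose that $u$ is a twin or that all the parts are rich. Then $\ip{y_u}{y_v}$ is within $O(\eta)$ of $\{0,\pm\gamma\}$.
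\end{lemma}
\begin{proof}
By Lemma~\ref{lem:clean}, a point $x$ outside a rich part $V_k$ is adjacent to every point of some critical component of $V_k$. Hence
\begin{equation}\label{eq:center}
  \ip{z_k}x\leq-\beta.
\end{equation}
Averaging gives $\ip{z_k}{z_l}\leq-\beta+O(\eta)$ for all $k\neq l$. Since $\alpha=q\beta$,
\[
  0\leq\Bigl\lVert\sum_kz_k\Bigr\rVert^2=\sum_k\bigl(\norm{z_k}^2-\alpha\bigr)+\sum_{k\neq l}\bigl(\ip{z_k}{z_l}+\beta\bigr).
\]
Every term on the right is at most $O(\eta)$. So $\ip{z_k}{z_l}=-\beta+O(\eta)$, and $\sum z_k=0$ if all the parts are rich.

The twins $v$ and $v'$ have midpoint $z_i$, and so \eqref{eq:center} forces $\ip{z_j}v=-\beta+O(\eta)$. In the same way, $\ip{z_i}u=-\beta+O(\eta)$ if $u$ is a twin. If all the parts are rich, the last equation follows instead from \eqref{eq:center} and $\sum_{k\neq j}\ip{z_k}u=-\alpha=-q\beta$. Thus $\ip{y_u}{y_v}=\ip uv+\beta+O(\eta)$, which is within $O(\eta)$ of $(-\infty,0]\cup\{\gamma\}$. The same holds for $\ip{y_u}{y_{v'}}=-\ip{y_u}{y_v}$, and the lemma follows.
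\end{proof}

Choose one vector $y_v$ from each pair of twins in the rich parts, and call these vectors $e_1,\dotsc,e_a$. They have squared norm $\gamma\lambda$. By Lemma~\ref{lem:twins}, their Gram matrix differs by $O(\eta)$ in each entry from $\gamma(\lambda I+S)$, for some symmetric integer matrix $S$. Part 3 of Lemma~\ref{lem:parts} shows that this Gram matrix has norm $O(1)$, and hence so does $S$.

Suppose that one part is poor. Lemma~\ref{lem:disc} gives $a\leq 2d+o(d)$. So, by \eqref{eq:count},
\[
  \abs P\leq d+\tfrac32qd+\tfrac12a+o(d)\leq\bigl(\tfrac32q+2\bigr)d+o(d).
\]

Finally, suppose that all the parts are rich, so that $\eta=0$. Define $\phi\colon\R^a\to\R^d$ by $\phi(f)=\sum f_ke_k$. Its kernel is $K=\ker(\lambda I+S)$, whose dimension $m$ is at least $a-d$. If $m>0$, then $\lambda$ is an irrational algebraic integer. In that case let $\lambda'\neq\lambda$ be one of its conjugates, and put $K'=\ker(\lambda'I+S)$. If $m=0$, put $K'=0$. Conjugating a basis of $K$ with entries in $\mathbb Q(\lambda)$ gives a basis of $K'$. So $F=K\oplus K'$ has dimension $2m$, and every integer vector orthogonal to $K$ is orthogonal to $F$.

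Let $u\in V_i$ be a point that is not a twin. The vector $(\ip{y_u}{e_k}/\gamma)_{k\leq a}$ is orthogonal to $K$, and it has integer entries by Lemma~\ref{lem:twins}. So $y_u$ is orthogonal to $\phi(F)$. It is also orthogonal to $\phi(H_i)$, where $H_i\subset\R^a$ is the coordinate subspace corresponding to the twins in $V_i$. Hence
\[
  r_i\leq d-\dim\phi(F+H_i)=d-a_i-m+\dim(F\cap H_i).
\]
The subspaces $F\cap H_i$ of $F$ are mutually orthogonal, and so their dimensions sum to at most $2m$. Therefore $\sum r_i\leq pd-a-(p-2)m$. Using \eqref{eq:count}, $a\leq d+m$ and $p\geq 3$, we conclude that
\[
  \abs P\leq\tfrac32pd+\tfrac12a-\tfrac32(p-2)m\leq\tfrac32pd+\tfrac12d=\bigl(\tfrac32q+2\bigr)d.
\]
This completes the proof of Theorem~\ref{thm:rate}.

\section{Open problems}\label{sec:open}
\begin{itemize}
\item We do not know the exponent of $1/\beta$ in the best constant $c_\beta$. In particular, we can neither prove nor disprove that de Caen's lines give the right order, that is, that $c_\beta=O(\beta^{-2})$.

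\item The limit of $N_L(d)/d$ remains unknown for $q=\alpha/\beta\in\{1,2,3\}$ and non-integer $\lambda>1$, apart from the case in \eqref{eq:lsz}. That case shows that the answer is not always $2q$ when $q=1$. Nor is it when $q=2$.

Indeed, let $\omega=e^{2\pi i/3}$ and $\zeta=e^{\pi i/18}$. In the space of complex functions on $\mathbb F_3^3$ take three orthonormal bases: the standard one, the functions $\zeta\omega^{b\cdot x}/\sqrt{27}$, and the functions $\zeta^{-1}\omega^{x\cdot x+b\cdot x}/\sqrt{27}$. Evaluating a Gauss sum shows that the Hermitian products between different bases have the form $\zeta^{\pm1}\omega^j/\sqrt{27}$. Multiply each basis vector by $1$, $\omega$ and $\omega^2$ to get three classes of $81$ vectors in $\R^{54}$. The real inner products are $0$ or $-1/2$ within a class. Between classes they are negative or equal to $1/\lambda$, where $\lambda=\sqrt{27}/\cos(\pi/18)$.

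Take $\beta=1/(3\lambda+2)$ and $\alpha=2\beta$, and take many mutually orthogonal copies of this configuration. Replace each vector $x$ of the $i$-th class by $(\sqrt\alpha\,u_i,\sqrt{1-\alpha}\,x)$, where $u_1,u_2,u_3\in\R^2$ are unit vectors with sum zero. The result is an $L$-spherical code of size $\frac92d-O(1)$.

We do not know whether the formula $2q$ holds for $q=3$.

\item For $k$ acute angles, the constant in the theorem of Keevash and Sudakov \cite{keevash_sudakov} is exponential in a power of $1/\beta$. We expect that this loss can be avoided as well.
\begin{conjecture}
For every $k$ there is a constant $C_k$ such that $N_L(d)\leq(2/\beta)^{C_k}d^k$ whenever $L=[-1,-\beta]\cup\{\alpha_1,\dotsc,\alpha_k\}$.
\end{conjecture}
\end{itemize}

\end{document}
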